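# Symmetry and supersymmetry are the only obstructions to transport in Brownian ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped Brownian particle in a periodic potential, rocked by a periodic force of mean zero, has zero velocity if the system is symmetric or supersymmetric. We prove the converse for every Lipschitz potential and every drive with finitely many harmonics. Outside these two classes, the velocity is nonzero for an open dense set of parameters of full measure. This establishes Curie's principle for the model, and it disproves two further "hidden symmetries" stated by Cubero and Renzoni. For real-analytic potentials we obtain the same classification for the square-wave tilting ratchet and for the periodically and randomly flashing ratchets.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\langle\cdot\rangle$ denote the normalized average over all periodic variables. The rocking, or tilting, ratchet is the diffusion
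$$dX_t=\bigl(-a\psi'(X_t)+bH(t)\bigr)dt+\sqrt{2\sigma}\,dW_t,\qquad H=Y'. \tag{1}$$
The *shapes* $\psi$ and $Y$ are nonconstant real functions on $\mathbb T$, normalized to have mean zero. The *parameters* are $a,b\in\mathbb R$ and $\sigma>0$. The bulk velocity is
$$v(a,b,\sigma)=\lim_{t\to\infty}\mathbb E X_t/t .$$
No separate frequency parameter is needed, since the drive $bH(\omega t)$ gives the velocity $\omega\,v(a/\omega,b/\omega,\sigma/\omega)$.

Call a function $u$ **even** if $u(\tau-\cdot)=u$ for some $\tau$, and **antiperiodic** if $u(\cdot+\tau)=-u$ for some $\tau$. It is known that $v\equiv0$ in two cases:

- **(S)** *Symmetry:* $\psi$ is even and $Y$ is antiperiodic [1].
- **(SS)** *Supersymmetry:* $\psi$ is antiperiodic and $Y$ is even [14]; see also [7].

The working rule of the subject, known as Curie's principle, is that transport occurs unless a symmetry forbids it, apart from accidental zeros in parameter space [15]. To make this a theorem one needs the complete list of shapes for which $v\equiv0$.

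### Previous results

Collet and Martínez [4] proved that the velocity is analytic in the drift and nonzero for generic drifts. This does not decide whether a given shape transports.

Kondratyev, Urbano and Vorotnikov [9] gave sufficient conditions for transport in the adiabatic, semiadiabatic and small-diffusion limits. Sufficient conditions for flashing ratchets appear in [8, 11, 16].

Quintero, Cuesta and Alvarez-Nodarse [13] found the form of the leading term for biharmonic drives. They pointed out that its coefficient might vanish, which would suggest a hidden symmetry. In other models, exceptions to the principle do occur [10].

Cubero and Renzoni [5, Eqs. (6)–(7)] stated that the velocity of (1) has two hidden symmetries,
$$v[f(-x)+H(t)]=v[f(x)+H(t)]=v[f(x)+H(-t)]. \tag{2}$$
They deduced that $v\equiv0$ also when $\psi$ and $Y$ are both even, or both antiperiodic.

We know of no earlier proof that any such list is complete.

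### New results

**Theorem 1.** *Let $\psi$ be Lipschitz and let $Y$ be a trigonometric polynomial. Then $v\equiv0$ if and only if (S) or (SS) holds. In every other case, $v\ne0$ on an open dense subset of $\mathbb R^2\times(0,\infty)$ of full measure.*

There is no genericity assumption on the shapes. Sawtooth potentials, flat pieces and arbitrarily many wells are allowed. For example, under sinusoidal rocking a potential transports for almost all parameters exactly when it is neither even nor antiperiodic.

Theorem 1 implies that (2) is false. Since this contradicts a published statement, we also verify the failure independently, on the example of [5, Fig. 3].

**Proposition 2.** *Let $\psi=\cos x+\cos2x$ and $H=\cos t-\sin 2t$, so that $\psi$ and $Y$ are both even. The coefficient of $a^3b^3$ in the Taylor series of $v(a,b,1)$ is $-243/3400$.*

We also treat three switching models.

- The *square-wave tilting ratchet* of [9] is (1) with $H=\operatorname{sgn}\sin t$.
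- In the *periodically flashing ratchet*, the potential $a\psi$ is alternately on for time $T_1$ and off for time $T_0$. We scale time so that $\sigma=1$.
- In the *randomly flashing ratchet*, these durations are independent exponential variables with means $T_1$ and $T_0$.

**Theorem 3.** *Let $\psi$ be real-analytic. In each of these three models, the velocity vanishes for all parameters if and only if $\psi$ is even or antiperiodic. Otherwise it is nonzero on an open dense set of parameters of full measure.*

These theorems do not determine the sign of the velocity. We do not know whether Theorem 1 holds for all bounded drives.

### Method

We expand $v$ in powers of $a$ and continue each coefficient to imaginary $\sigma$. Its leading singularity there is a sum over closed walks in $\mathbb Z$. The resonance responsible is the "quantum resonance" of the driven rotor [6]. We then split the sum into pieces that must vanish separately, until only one walk and its mirror images remain. The resulting relations among the Fourier coefficients of $\psi$ force (S) or (SS).

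## 2. The velocity and its two symmetries

Let $F\in L^\infty(\mathbb T^2)$ be a real drift. The equation $g_t=\sigma g_{xx}-(Fg)_x$ conserves mass, and its fundamental solution has two-sided Gaussian bounds [2]. Its period map is therefore a strict contraction on the mean-zero functions in $L^1(\mathbb T)$. So there is a unique time-periodic weak solution $g$ of spatial mean one, and it attracts all others of that mean. The velocity is $v[F]=\langle Fg\rangle$, as in [4, 9].

For $\operatorname{Re}\sigma>0$, define $R_\sigma$ on $L^2(\mathbb T^2)$ by
$$R_\sigma e^{i(kx+mt)}=\frac{-ik}{\sigma k^2+im}\,e^{i(kx+mt)}\quad(k\neq0),\qquad R_\sigma e^{imt}=0 .$$
This operator is compact and holomorphic in $\sigma$. For $\sigma>0$ we have $g=1+R_\sigma(Fg)$.

If $u=R_\sigma(Fu)$, then $u_x\in L^2$ and $u$ is a periodic weak solution of mean zero, so $u=0$. By the Fredholm alternative,
$$v[F]=\langle F(1-R_\sigma F)^{-1}1\rangle .$$
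Hence $v$ is real-analytic in $(F,\sigma)$, and for small $F$
$$v[F]=\sum_{n\ge1}\langle F(R_\sigma F)^{n-1}1\rangle. \tag{3}$$
The zero set of a nonzero real-analytic function on a connected domain is closed and has measure zero. So the last assertion of Theorem 1 follows from the first.

The velocity is invariant under translations of $F$, and
$$v[-F(-x,t)]=-v[F],\qquad v[-F(x,-t)]=-v[F]. \tag{4}$$
The first identity is reflection in space. For the second, let $\Theta$ denote time reversal. The transpose of $R_\sigma$ for the pairing $\langle uw\rangle$ is $-\Theta R_\sigma\Theta$. Transposing each term of (3) proves the identity for small $F$, and analyticity extends it to all $F$.

These identities give $v\equiv0$ under (S) and (SS), respectively. Their composition is $v[F(-x,-t)]=v[F]$, which is [5, Eq. (10)] and is correct.

## 3. An identity at imaginary temperature

In Sections 3–6 we assume that $v\equiv0$. After rescaling time, shifting time and rescaling $b$, we may assume that $Y$ has minimal period $2\pi$, has degree $d$, and is *monic*, meaning that the coefficients of $e^{\pm idt}$ equal $1$. Put
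$$f=-\psi'\in L^\infty(\mathbb T),\qquad J(m,\beta)=\langle e^{\beta Y(t)-imt}\rangle .$$

Fix $n\ge2$. A **loop** is a sequence of integers $k=(k_0,\dots,k_n)$ with $k_0=k_n=0$, all other entries nonzero, and consecutive entries distinct. For $1\le j\le n$ set
$$l_j=k_j-k_{j-1},\qquad c_j=k_j+k_{j-1},\qquad m_j=l_jc_j=k_j^2-k_{j-1}^2 .$$
Define
$$w(k)=\frac{\prod_{j=1}^n\hat f(l_j)}{k_1\cdots k_{n-1}},\qquad V(k)=\sum_j|m_j|,\qquad \Pi_k(N,B)=\prod_{j=1}^nJ(dNm_j,Bl_j).$$

**Lemma 4.** *For every integer $N\ge1$ and every $B\in\mathbb C$,*
$$\sum_kw(k)\,\Pi_k(N,B)=0. \tag{5}$$
*The series converges absolutely and locally uniformly in $B$.*

*Proof.* Shifting the contour by $\pm i$ gives $|J(m,\beta)|\le e^{C|\beta|-|m|}$. A loop with $\max|k_j|=K$ has $V(k)\ge2K^2$ and $\sum|l_j|\le2nK$. There are at most $(2K)^{n-1}$ such loops, and $w$ is bounded. This proves convergence. It now suffices to treat $B=ib$ with $b$ real.

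The process $X_t-bY(t)$ has the same velocity as $X_t$. Its drift is $af_b$, where $f_b(x,t)=f(x+bY(t))$. The coefficient of $a^n$ in (3) gives
$$\langle f_b(R_\sigma f_b)^{n-1}1\rangle=0$$
for $\sigma>0$, and hence for $\operatorname{Re}\sigma>0$.

Take $\sigma=\delta-idN$ with $\delta>0$. For $k\neq0$, the multiplier of $\delta R_\sigma$ is
$$\frac{-ik\delta}{\delta k^2+i(m-dNk^2)} .$$
Its modulus is at most $1$. As $\delta\downarrow0$, it tends to $-i/k$ if $m=dNk^2$, and to $0$ otherwise.

Put $e_k=e^{i(kx+dNk^2t)}$. Define $D$ by $De_k=e_k/k$ for $k\ne0$, and by $D=0$ on the orthogonal complement of these functions. Then $\delta R_\sigma\to-iD$ strongly, with uniformly bounded norms. Consequently
$$\langle f_b(Df_b)^{n-1}1\rangle=0 .$$
Finally,
$$\langle \overline{e_{k'}}\,f_b\,e_k\rangle=\hat f(k'-k)\,J\bigl(dN(k'^2-k^2),\,ib(k'-k)\bigr).$$
Approximating $D$ by its finite-rank truncations gives (5). ∎

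## 4. Reduction to finite sums

The **type** of a loop consists of the multiset $\{|m_1|,\dots,|m_n|\}$ and the nonzero integer $\kappa=\prod_jl_j^{|m_j|}$. The type determines $V$, and only finitely many loops have a given $V$.

**Lemma 5.** *Identity (5) remains true when the sum is restricted to the loops of any one type.*

*Proof.* For a type $\mathcal C$, put
$$h_{\mathcal C}(N)=\frac{\kappa^N}{\prod_j(N|m_j|)!}.$$
We first show that these sequences, for large $N$, are linearly independent over $\mathbb C(N)$. This is the standard argument for hypergeometric terms [12].

The ratio
$$q_{\mathcal C}(N)=\frac{h_{\mathcal C}(N+1)}{h_{\mathcal C}(N)}=\kappa\prod_j\prod_{i=1}^{|m_j|}\frac1{N|m_j|+i}$$
is rational. Take a shortest nontrivial linear relation. It has at least two terms, and it must be proportional to its shift under $N\mapsto N+1$. Thus, for two different types and some rational function $\rho$,
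$$q_{\mathcal C}(N)/q_{\mathcal C'}(N)=\rho(N+1)/\rho(N).$$
The right side has equally many zeros and poles in each coset of $\mathbb Z$. For a positive integer $p$, the number of poles of $q_{\mathcal C}$ in $1/p+\mathbb Z$ is the number of nonzero $m_j$ divisible by $p$. These counts determine the multiset $\{|m_j|\}$, so the two multisets agree. Letting $N\to\infty$ gives $\kappa=\kappa'$, a contradiction.

Next write $Y(t)=e^{idt}Q(e^{-it})$, where $Q$ is a polynomial with $Q(0)=1$. For an integer $M\ge0$, expanding the exponential gives
$$J(dM,\beta)=\frac{\beta^M}{M!}\sum_{r\ge0}\beta^r\,\frac{[z^{dr}]\,Q(z)^{M+r}}{(M+1)\cdots(M+r)} .$$
Each numerator is a polynomial in $M$. The same formula, with $Y(-t)$ in place of $Y(t)$, gives $J(-dM,\beta)$. Therefore
$$\sum_{k\in\mathcal C}w(k)\Pi_k(N,B)=B^{NV(\mathcal C)}h_{\mathcal C}(N)\sum_{r\ge0}\rho_{\mathcal C,r}(N)B^r,$$
where each $\rho_{\mathcal C,r}$ is rational and has no pole in $[0,\infty)$.

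We show by induction on $V$ that every $\rho_{\mathcal C,r}$ vanishes. Suppose this is known for types with $V(\mathcal C)<V$. For $N>r$, the coefficient of $B^{NV+r}$ in (5) is then
$$\sum_{V(\mathcal C)=V}h_{\mathcal C}(N)\rho_{\mathcal C,r}(N)=0 .$$
Linear independence completes the induction. ∎

## 5. Separation by saddle points

For signs $\epsilon,\eta$, let $\mathcal Y_{\epsilon\eta}$ be the set of monic translates of $\eta Y(\epsilon t)$. Each of these four families has exactly $d$ elements, because $Y$ has minimal period $2\pi$. If $Y$ is even, then $\mathcal Y_{\epsilon\eta}$ does not depend on $\epsilon$. If $Y$ is antiperiodic, it does not depend on $\eta$.

For $Z$ in one of the families, write $Z(t)=e^{idt}Q_Z(e^{-it})$ and put
$$\phi_Z(\theta,s)=e^{id\theta}Q_Z(se^{-i\theta})-id\theta=s^dZ(\theta+i\log s)-id\theta. \tag{6}$$
This function is entire. At $s=0$ it has a critical point at $\theta=0$, with value $1$ and second derivative $-d^2$. Let $\theta_Z(s)$ be the nearby critical point for small $s$. Define holomorphic germs $G_Z$ and $A_Z$ by
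$$G_Z(s)=\phi_Z(\theta_Z(s),s)-1,\qquad A_Z(s)^2=\frac{-d^2}{\partial_\theta^2\phi_Z(\theta_Z(s),s)},\qquad A_Z(0)=1 .$$

**Lemma 6.**

*(a) We have $id^2\theta_Z=sG_Z'-d\,G_Z$ and $A_Z^2=1-is\theta_Z'$. In particular, $A_Z^2$ depends affinely on $G_Z$.*

*(b) The germ $A_Z$ is algebraic. Each of $A_Z$ and $G_Z$ determines $Z$.*

*(c) For even $r\ge2$, the coefficient $\gamma_r$ of $s^{dr}$ in $G_Z$ is nonzero and is the same for all $Z$ in the four families.*

*Proof.* (a) By (6),
$$s\phi_s=d(\phi+id\theta)+i(\phi_\theta+id).$$
Evaluating at the critical point gives the first formula. For the second, differentiate in $\theta$ and use $\phi_{s\theta}=-\phi_{\theta\theta}\theta_Z'$ at the critical point.

(b) Both $\phi_\theta$ and $\phi_{\theta\theta}$ are Laurent polynomials in $e^{i\theta}$ and $s$, so $A_Z$ is algebraic. By (a), $G_Z$ determines $A_Z$, and $A_Z$ determines $\theta_Z$. The critical point equation
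$$s^dZ'(\theta_Z(s)+i\log s)=id$$
then determines $Z'$ along a curve, and hence everywhere. Since $Z$ has mean zero, it is determined.

(c) Regard $1-s^dZ'/(id)$ as a Laurent polynomial in $z=e^{it}$. Its leading term is $-s^dz^d$. For small $s\neq0$ it has the $d$ large roots
$$z_\zeta=e^{i\theta_Z(\zeta s)}/(\zeta s),\qquad \zeta^d=1 .$$
By Rouché's theorem, its other $d$ roots $z'_\alpha$ lie in the open unit disc. Hence
$$1-\frac{s^dZ'}{id}=\exp\Bigl(i\sum_\zeta\theta_Z(\zeta s)\Bigr)\prod_\zeta\Bigl(1-\frac z{z_\zeta}\Bigr)\prod_\alpha\Bigl(1-\frac{z'_\alpha}z\Bigr).$$
Averaging the logarithm over $|z|=1$ gives
$$i\sum_\zeta\theta_Z(\zeta s)=\Bigl\langle\log\Bigl(1-\frac{s^dZ'}{id}\Bigr)\Bigr\rangle .$$
Comparing coefficients and using (a), we get
$$(r-1)\gamma_r=-\frac{\langle (Z')^r\rangle}{r\,(id)^r}.$$
For even $r$, we have $\langle (Z')^r\rangle=\langle H^r\rangle>0$. ∎

Let $M>0$ be even. Substitutions in $t$ give $J(\epsilon dM,\eta\beta)=\langle e^{\beta Z-idMt}\rangle$ for any $Z\in\mathcal Y_{\epsilon\eta}$. Put $\beta=Ms^d$, shift the contour to $t=\theta+i\log s$, and cut it into $d$ equal arcs. This gives the exact formula
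$$J(\epsilon dM,\eta Ms^d)=s^{dM}\sum_{Z\in\mathcal Y_{\epsilon\eta}}\frac1{2\pi}\int_{-\pi/d}^{\pi/d}e^{M\phi_Z(\theta,s)}\,d\theta .$$
On this interval, $\operatorname{Re}\phi_Z(\theta,0)=\cos d\theta$ has a unique maximum, which is nondegenerate. For small $s$, translate the interval by $\theta_Z(s)$. The resulting error is exponentially small relative to the saddle value. Laplace's method then gives
$$J(\epsilon dM,\eta Ms^d)=\frac{s^{dM}e^M}{d\sqrt{2\pi M}}\sum_{Z\in\mathcal Y_{\epsilon\eta}}e^{MG_Z(s)}A_Z(s,M). \tag{7}$$
Here $A_Z(s,M)$ is holomorphic on a fixed disc about $s=0$. It has there a uniform asymptotic expansion in powers of $1/M$, with leading term $A_Z(s)$.

**Lemma 7.** *Let $E_1,\dots,E_q$ be distinct holomorphic functions on a disc about $0$, with $E_i(0)=0$. Let $u_i(s,N)$ be holomorphic on the disc, with uniform asymptotic expansions in nonnegative powers of $1/N$. If $\sum_iu_ie^{NE_i}=0$ for all large even $N$, then all these expansions are zero.*

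*Proof.* Every Taylor coefficient of $e^{NE_i}$ is a polynomial in $N$. Expanding first in $s$ and then in $1/N$, we obtain a formal identity
$$\sum_i\hat u_ie^{NE_i}=0\quad\text{in }\mathbb C((1/N))[[s]],\qquad \hat u_i\in\mathbb C[[s,1/N]].$$
Suppose that a nontrivial identity of this form exists, and take a shortest one. It has at least two terms, say with $\hat u_1,\hat u_2\ne0$. Applying $N^{-1}\partial_s$ gives another such identity, which must be proportional to the first. Thus
$$(E_2'-E_1')\hat u_1\hat u_2=N^{-1}(\hat u_2\,\partial_s\hat u_1-\hat u_1\,\partial_s\hat u_2).$$
The left side is nonzero, and the right side has strictly higher order in $1/N$. This is a contradiction. ∎

Now let $k$ be a loop with all $m_j\ne0$. A **marking** of $k$ is a tuple $\mathbf Z=(Z_1,\dots,Z_n)$ with $Z_j\in\mathcal Y_{\operatorname{sgn}m_j,\,\operatorname{sgn}l_j}$. Put
$$s_j=|c_j|^{-1/d}s,\qquad E_{k,\mathbf Z}(s)=\sum_j|m_j|G_{Z_j}(s_j),\qquad A_{k,\mathbf Z}(s)=\prod_jA_{Z_j}(s_j).$$

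**Proposition 8.** *Let $\mathcal C$ be a type with all $m_j\neq0$. For every germ $E$,*
$$\sum_{\substack{k\in\mathcal C,\ \mathbf Z\\ E_{k,\mathbf Z}=E}}w(k)A_{k,\mathbf Z}=0. \tag{8}$$
*Moreover, $E_{k,\mathbf Z}$ determines the function*
$$\lambda_k(c)=\sum_{j:\,|c_j|=c}|l_j|,\qquad c=1,2,\dots$$

*Proof.* In Lemma 5 take $N$ even and $B=Ns^d$. Apply (7) to the $j$th factor, with $M=N|m_j|$ and with $s_j$ in place of $s$. The product of the prefactors in (7) depends only on the type, because
$$\prod_js_j^{dN|m_j|}=s^{dNV}|\kappa|^N\prod_j|m_j|^{-N|m_j|}.$$
Cancel this product, collect equal exponents, and apply Lemma 7. This gives (8).

By Lemma 6(c), for even $r\geq2$ the coefficient of $s^{dr}$ in $E_{k,\mathbf Z}$ is $\gamma_r\sum_c\lambda_k(c)c^{1-r}$, with $\gamma_r\ne0$. These numbers determine $\lambda_k$, by the Vandermonde determinant. ∎

## 6. Proof of Theorem 1

Let $S=\{l:\hat\psi(l)\ne0\}$. A **relation** is a nonempty finite multiset of elements of $S$ with sum zero. It is **primitive** if no proper nonempty submultiset has sum zero.

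Given a primitive relation $l_1,\dots,l_n$, list its positive elements first. The partial sums form a loop $k$ that rises to some height $K$ and then falls to $0$. Let $\bar k=(k_n,\dots,k_0)$ be the reversed loop. The loops $\pm k,\pm\bar k$ have the same function $\lambda$. They also have the same type, since $V(k)=2K^2$ is even.

**Lemma 9.** *If a loop $k'$ has all $m'_j\ne0$ and $\lambda_{k'}=\lambda_k$, then $k'\in\{\pm k,\pm\bar k\}$.*

*Proof.* We have
$$\sum_j|l'_j|=\sum_c\lambda_k(c)=2K,\qquad V(k')=\sum_cc\,\lambda_k(c)=2K^2 .$$
Traverse $k'$ at unit speed to obtain a path $p:[0,2K]\to\mathbb R$. Then $|p(u)|\le\min(u,2K-u)$, so
$$V(k')\le\int|(p^2)'|=2\int|p|\le2K^2 .$$
Equality forces $p=\pm\min(u,2K-u)$. After a change of sign, $k'$ therefore also rises to $K$ and falls to $0$.

The rising steps and the falling steps of such a loop form two tilings of $[0,K]$ by intervals. A tile $[\alpha,\beta]$ has label $c=\alpha+\beta$, and labels increase strictly from left to right in each tiling. By primitivity, the two tilings of $k$ have no common endpoint in $(0,K)$.

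We compare $k$ and $k'$ by induction on $c$. Suppose that their tiles with labels less than $c$ agree, and that these tiles cover $[0,\alpha_1]$ and $[0,\alpha_2]$ in the two tilings. A tile with label $c$ in tiling $i$ must be $[\alpha_i,c-\alpha_i]$, of positive length $c-2\alpha_i$.

The total length of the tiles with label $c$ is $\lambda_k(c)$ for both loops. So the loops can differ at this stage only if each has exactly one such tile, in different tilings, and $\alpha_1=\alpha_2<K$. In that case $\alpha_1=\alpha_2=0$, and reversing $k'$ restores agreement. ∎

### A four-term identity

For the loop $k$ of a primitive relation, define the formal sums
$$T_{\epsilon\eta}=\sum_{\mathbf Z}\Bigl(\prod_jA_{Z_j}(s_j)\Bigr)\Bigl[\sum_j|m_j|G_{Z_j}(s_j)\Bigr].$$
Here the symbols $[E]$ are linearly independent over the ring of germs. The index $Z_j$ runs over $\mathcal Y_{\epsilon\eta}$ if $l_j>0$, and over $\mathcal Y_{-\epsilon,-\eta}$ if $l_j<0$.

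Put $P=\prod_j\hat f(l_j)\ne0$. The four loops contribute to (8) as follows.

| Loop | Weight multiplied by $k_1\cdots k_{n-1}$ | Sum over markings |
|---|---|---|
| $k$ | $P$ | $T_{++}$ |
| $\bar k$ | $\bar P$ | $T_{--}$ |
| $-k$ | $(-1)^{n-1}\bar P$ | $T_{+-}$ |
| $-\bar k$ | $(-1)^{n-1}P$ | $T_{-+}$ |

By Proposition 8 and Lemma 9, no other loop of this type shares an exponent with them. Hence
$$P\,T_{++}+\bar P\,T_{--}=(-1)^n\bigl(\bar P\,T_{+-}+P\,T_{-+}\bigr). \tag{9}$$
For $n=2$ we have $k=\bar k$, and (9) counts each loop twice. For $n\ge3$, primitivity gives $k_1\ne k_{n-1}$, so the four loops are distinct.

Order germs lexicographically by the real and imaginary parts of their successive Taylor coefficients. This total order is preserved by addition, by multiplication by positive numbers, and by the substitutions $s\mapsto cs$ with $c>0$.

By Lemma 6(b), each family $\mathcal Y_{\epsilon\eta}$ has a unique member $Z_{\epsilon\eta}$ with the largest $G_Z$. Write $G_{\epsilon\eta}$ and $A_{\epsilon\eta}$ for its germs. The largest exponent in each sum $T$ occurs exactly once, when every $Z_j$ is the maximal member of its family. We call this term the *leading term*. Its coefficient equals $1$ at $s=0$.

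### Step 1: $Y$ is even or antiperiodic

Apply (9) to a relation $\{l,-l\}$. It reduces to $T_{++}=T_{+-}$. Comparing leading terms gives
$$G_{++}+G_{--}=G_{+-}+G_{-+},\qquad A_{++}A_{--}=A_{+-}A_{-+}.$$
By Lemma 6(a), the pairs $(A_{++}^2,A_{--}^2)$ and $(A_{+-}^2,A_{-+}^2)$ have the same sum. They also have the same product, so
$$(A_{++}^2-A_{+-}^2)(A_{++}^2-A_{-+}^2)=0 .$$
One factor vanishes identically. By Lemma 6(b), either $Z_{++}=Z_{+-}$ and $Y$ is antiperiodic, or $Z_{++}=Z_{-+}$ and $Y$ is even.

### Step 2: constraints on primitive relations

Let $n\ge3$. By Step 1, identity (9) becomes
$$\mu\,T_{++}+\bar\mu\,T_{--}=0,\qquad 
\mu=\begin{cases}(1-(-1)^n)P&\text{if $Y$ is even},\\ P-(-1)^n\bar P&\text{if $Y$ is antiperiodic.}\end{cases}$$
If $Y$ has both properties, either formula may be used.

Suppose that $\mu\ne0$. Then the two leading terms must cancel. Evaluating their coefficients at $s=0$ gives $\operatorname{Re}\mu=0$, so the leading coefficients of $T_{++}$ and $T_{--}$ are equal. Write $L=\log(A_{++}/A_{--})=\sum_{p\ge1}L_ps^p$. The equality says that
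$$L_p\sum_j\operatorname{sgn}(l_j)\,c_j^{-p/d}=0\qquad\text{for all }p .$$
The smallest $c_j$ is $\min(k_1,k_{n-1})$, and it occurs only once. So the sum is nonzero for large $p$, and $L$ is a polynomial.

Since $e^L$ is algebraic, $L=0$. Thus $Z_{++}=Z_{--}$, and $-Y(-t)$ is a translate of $Y$. Together with Step 1, this shows that $Y$ is both even and antiperiodic.

For $l\in S$ put $\chi(l)=\hat\psi(l)/\hat\psi(-l)$, a number of modulus one. Since $\hat f(l)=-il\hat\psi(l)$, the condition $P=(-1)^n\bar P$ is equivalent to $\prod_j\chi(l_j)=1$. This equality is automatic for $n=2$. We have proved the following.

- **(A)** If $Y$ is even but not antiperiodic, there is no primitive relation of odd length.
- **(B)** If $Y$ is antiperiodic but not even, then $\prod\chi(l_j)=1$ for every primitive relation.
- **(C)** If $Y$ has both properties, then $\prod\chi(l_j)=1$ for every primitive relation of odd length.

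### Step 3: the symmetry of $\psi$

Let $p,q\in S$ be positive, and put $\nu=\gcd(p,q)$. Then $q/\nu$ copies of $p$ and $p/\nu$ copies of $-q$ form a primitive relation. Its length is odd exactly when $p$ and $q$ have different $2$-adic valuations. For this relation, the condition $\prod\chi(l_j)=1$ reads
$$\chi(p)^{q/\nu}=\chi(q)^{p/\nu}. \tag{10}$$
We use two observations.

*If all elements of $S$ have the same valuation $e$, then $\psi$ is antiperiodic.* Indeed, $\psi(x+\pi/2^e)=-\psi(x)$.

*If (10) holds for all positive $p,q\in S$, then $\psi$ is even.* Condition (10) says that the finite sets $\{z:z^p=\chi(p)\}$ intersect pairwise. Any finite number of them then lie in one coset of a finite cyclic group, where they are residue classes. By the Chinese remainder theorem for pairwise compatible congruences, they have a common point. By compactness, all the sets have a common point $e^{-i\tau}$. Then $\hat\psi(p)=e^{-ip\tau}\hat\psi(-p)$ for all $p$, so $\psi(\tau-x)=\psi(x)$.

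Thus (A) gives (SS), and (B) gives (S).

In case (C), we must show that $\psi$ is even or antiperiodic. We may assume that $S$ contains elements of different valuations. Then (10) holds for pairs with different valuations. It remains to prove it for distinct positive $p,p'\in S$ with the same valuation.

Choose a positive $q\in S$ with a different valuation. Put $\nu=\gcd(p,p')$, and let $z=\nu/\gcd(\nu,q)$ be the least positive integer with $\nu\mid zq$. Write
$$zq=xp+yp'=(x-p'/\nu)\,p+(y+p/\nu)\,p',\qquad 0<x\le p'/\nu .$$
This gives two relations, each containing $z$ copies of $-q$. A negative coefficient means that many copies of the negative element.

Both relations are primitive. To see this, note that a subrelation contains either none or all of the copies of $-q$. Passing to the complement, we may assume that a proper subrelation contains none. It must then contain at least $p'/\nu$ copies of $\pm p$ and $p/\nu$ copies of $\mp p'$. In the second relation this is impossible, because $|x-p'/\nu|<p'/\nu$. In the first it requires $x=p'/\nu$ and $y\le-p/\nu$, which would give $zq\le0$.

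Both relations have odd length. Since $p/\nu$ and $p'/\nu$ are odd, both lengths are congruent modulo $2$ to
$$z+zq/\nu=(\nu+q)/\gcd(\nu,q).$$
This number is odd, because $\nu$ and $q$ have different valuations.

Apply (C) to the two relations and divide. This gives $\chi(p)^{p'/\nu}=\chi(p')^{p/\nu}$. Hence $\psi$ is even, and Theorem 1 is proved. ∎

## 7. Proof of Proposition 2

This section does not use Sections 3–6. Let $\sigma=1$. For $k\ne0$, let $\Gamma_k=(\partial_t+k^2+ikbH)^{-1}$, acting on periodic functions of $t$. The spatial Fourier coefficients of the periodic density satisfy
$$g_0=1,\qquad g_k=-ika\,\Gamma_k\sum_{k'}\hat f(k-k')g_{k'},$$
and $v=a\sum_k\hat f(-k)\langle g_k\rangle$. So the coefficient of $a^3$ in $v$ is
$$v_3=-\sum_{k,k'\ne0}kk'\,\hat f(k)\hat f(k'-k)\hat f(-k')\,\langle\Gamma_{k'}\Gamma_k1\rangle .$$
Here $f=\sin x+2\sin2x$. The product of the three Fourier coefficients is $-i/4$ when $(k,k')$ belongs to
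$$\Lambda=\{(1,2),\,(1,-1),\,(-2,-1)\}.$$
It is $i/4$ on the transposed pairs, and zero otherwise. Hence
$$v_3=\frac i4\sum_{(k,k')\in\Lambda}kk'\,\bigl\langle(\Gamma_{k'}\Gamma_k-\Gamma_k\Gamma_{k'})1\bigr\rangle .$$

Put $\alpha_m=(k^2+im)^{-1}$, $\beta_m=(k'^2+im)^{-1}$ and $\pi_m=\alpha_m\beta_m$. By the Neumann series, the coefficient of $b^3$ in $\langle\Gamma_{k'}\Gamma_k1\rangle$ is the sum over $m,m'$ of $\hat H(m)\hat H(m'-m)\hat H(-m')$ multiplied by
$$i\alpha_0\beta_0\bigl(k^3\alpha_m\alpha_{m'}\alpha_0+k^2k'\alpha_m\alpha_{m'}\beta_{m'}+kk'^2\alpha_m\beta_m\beta_{m'}+k'^3\beta_0\beta_m\beta_{m'}\bigr).$$
Subtracting the same expression with $k$ and $k'$ interchanged leaves
$$-\frac{(k-k')(m-m')}{kk'}\,\pi_m\pi_{m'} .$$
The product of the coefficients of $H$ is $-i/8$ on $\Lambda$, is $i/8$ on the transposed pairs, and is zero otherwise. Define
$$\Phi_{k,k'}=\sum_{(m,m')\in\Lambda}(m-m')\pi_m\pi_{m'}=2|\pi_1|^2-2\operatorname{Re}(\pi_1\pi_2).$$
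This depends only on the unordered pair $k^2,k'^2$. Therefore
$$[b^3]\,v_3=-\frac1{16}\sum_{(k,k')\in\Lambda}(k-k')\Phi_{k,k'}=-\frac18(\Phi_{1,1}-\Phi_{1,2}).$$

For $\Phi_{1,1}$ we have $\pi_1=1/(2i)$ and $\pi_2=1/(-3+4i)$, so $\Phi_{1,1}=33/50$. For $\Phi_{1,2}$ we have $\pi_1=1/(3+5i)$ and $\pi_2=1/(10i)$, so $\Phi_{1,2}=3/34$. The coefficient is
$$-\frac18\Bigl(\frac{33}{50}-\frac3{34}\Bigr)=-\frac{243}{3400}. \qquad ∎$$

*An illustration.* A noiseless caricature shows how two even shapes can transport. The potential $-\cos x-\cos2x$ has wells at the multiples of $\pi$, and the basin of $0$ contains $\pm\pi/2$. Apply the time-antisymmetric sequence of kicks
$$3\pi/2,\quad \pi,\quad \pi/2,\quad -\pi/2,\quad -\pi,\quad -3\pi/2,$$
and let the particle relax after each. Starting from $0$, it visits the wells $2\pi,3\pi,4\pi,4\pi,3\pi,2\pi$. It advances by one period per cycle.

## 8. Proof of Theorem 3

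All three models reduce to a statement about the function
$$C_a(z)=\langle e^{a(\psi(\cdot+z)-\psi)}\rangle .$$

**Lemma 10.** *Let $\psi$ be real-analytic. If $C_a(z)=C_a(-z)$ for all $z$ and all $a>0$, then $\psi$ is even or antiperiodic.*

Like Step 1 above, the proof recovers an unordered pair of curvatures from two symmetric functions of them. A similar device is used in the covariogram problem [3].

*Proof.* Rescale so that the minimal period of $\psi$ is $2\pi$. Let $x_i$ and $y_j$ be its finitely many global maximum and minimum points.

As $a\to\infty$, the function $a^{-1}\log C_a(z)$ tends to $\max_x(\psi(x+z)-\psi(x))$. This limit is largest exactly on the set $\{x_i-y_j\}$, so that set is invariant under $z\mapsto-z$. We can therefore choose a smooth function $\xi$ on $\mathbb T$ such that $\xi(-z)=-\xi(z)$ and $\xi(x_i-y_j+u)=u$ for small $u$. The integral
$$I(a,p)=\iint e^{a(\psi(x)-\psi(y)+p\xi(x-y))}\,dx\,dy=2\pi\int C_a(z)e^{ap\xi(z)}\,dz$$
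then satisfies $I(a,p)=I(a,-p)$.

Fix a small $\delta>0$. For all sufficiently small $|p|$, as $a\to\infty$,
$$I(a,p)\sim\Bigl(\sum_i\int_{-\delta}^{\delta}e^{a(\psi(x_i+u)+pu)}du\Bigr)\Bigl(\sum_j\int_{-\delta}^{\delta}e^{a(-\psi(y_j-u)+pu)}du\Bigr). \tag{11}$$

Let $\varphi$ be a nonconstant analytic germ with a local maximum at $0$. For small $p>0$, the function $\varphi(u)+pu$ has a unique nearby maximum point $u(p)$, and this maximum is nondegenerate. Its value $U(p)$ is a convergent Puiseux series, with $U'=u$ and $U''=-1/\varphi''(u)$. Laplace's method gives
$$\int_{-\delta}^{\delta}e^{a(\varphi(u)+pu)}du\sim\sqrt{2\pi U''(p)/a}\;e^{aU(p)} .$$
Since $U'(0+)=0$ and $\varphi'(U'(p))=-p$, the function $U''$ determines $\varphi$ up to an additive constant.

The germs within each sum in (11) are distinct, since otherwise $\psi$ would have a smaller period. The difference of two distinct Puiseux series has constant sign for small $p>0$. So a single term dominates each sum, and it is the same term for all small $p>0$.

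Write the two dominant germs as $\psi(x_*+u)$ and $-\psi(y_*-u)$. For $I(a,-p)$, substitute $u\mapsto-u$ and write the dominant germs as $\psi(x^*-u)$ and $-\psi(y^*+u)$. Let $U_1,\dots,U_4$ correspond to these four germs, in this order. Comparing exponents and prefactors in $I(a,p)=I(a,-p)$ gives
$$U_1+U_2=U_3+U_4,\qquad U_1''U_2''=U_3''U_4''$$
on an interval $(0,p_0)$.

Hence $(U_1''-U_3'')(U_1''-U_4'')=0$, and by analyticity one factor vanishes identically. In the first case $\psi(x_*+u)=\psi(x^*-u)$, so $\psi$ is even. In the second case $\psi(x_*+u)=-\psi(y^*+u)$, so $\psi$ is antiperiodic. The additive constants vanish because $\psi$ has mean zero. ∎

**Square-wave tilting.** Here $Y$ is both even and antiperiodic. Section 2 therefore gives analyticity and the "if" part.

Conversely, suppose that $v\equiv0$, and take $\sigma=1$. For the static drift $c-a\psi'$, solving the stationary equation gives the velocity
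$$u(c)=\frac{1-e^{-2\pi c}}{\int_0^{2\pi}e^{-cz}C_a(z)\,dz},\qquad\text{and so}\qquad -u(-c)=\frac{1-e^{-2\pi c}}{\int_0^{2\pi}e^{-cz}C_a(-z)\,dz}.$$
By [9, Theorem 3.1], the velocity under the square wave $\pm c$ tends to $(u(c)+u(-c))/2$ as the period tends to infinity. Thus the two integrals agree for all $c>0$. Uniqueness of the Laplace transform gives $C_a(z)=C_a(-z)$, and Lemma 10 applies.

**Flashing.** Let $\mathcal L_a=\partial_x^2-a\psi'\partial_x$. The transition operator of an on-phase is $e^{T_1\mathcal L_a}$ in the periodic model and $(1-T_1\mathcal L_a)^{-1}$ in the random model. For an off-phase, replace $(a,T_1)$ by $(0,T_0)$.

These operators are compact and analytic in the parameters, and their kernels are bounded below by positive constants. So $1$ is a simple isolated eigenvalue of the operator for a full cycle. The stationary density $g$ at the end of an on-phase is therefore analytic in the parameters. As $T_1\to\infty$, it converges in $L^1$ to $e^{-a\psi}/\langle e^{-a\psi}\rangle$.

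Define $\Sigma$ by $\Sigma'=e^{a\psi}/\langle e^{a\psi}\rangle$. Then $\Sigma(x)-x$ is periodic, and $\Sigma(X_t)$ is a martingale during on-phases. Let $\eta$ be the Brownian displacement during an off-phase. By the ergodic theorem,
$$(T_0+T_1)\,v=\bigl\langle g\;\mathbb E[\Sigma(\cdot+\eta)-\Sigma]\bigr\rangle .$$
In particular, $v$ is analytic in the parameters.

Suppose that $v\equiv0$. Letting $T_1\to\infty$ gives $\mathbb E\int_0^\eta C_a(z)\,dz=0$. Write the odd part of $C_a$ as $\sum_{k\ge1}r_k\sin kz$. Then
$$\sum_{k\ge1}\frac{r_k}k\,(1-\mathbb E\cos k\eta)=0\qquad\text{for all }T_0>0 .$$
Here $\mathbb E\cos k\eta$ equals $e^{-k^2T_0}$ in the periodic model and $(1+k^2T_0)^{-1}$ in the random model. In the first case, uniqueness of Dirichlet series gives $r_k=0$ for all $k$. In the second, the residues at $T_0=-1/k^2$ give the same conclusion. Lemma 10 now applies.

It remains to check the known "if" part [7, 14]. If $\psi$ is even, reflection gives $v=0$. If $\psi$ is antiperiodic, translation shows that $v$ is unchanged under $a\mapsto-a$. It is therefore enough to show that $v$ changes sign under $a\mapsto-a$.

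For periodic switching, this follows from (4), because the switching function is even. For random switching, let $\mathcal Q$ be the generator of the two-state chain, which is self-adjoint for its stationary law. Expansion (3) holds with $R=(\mathcal Q+\partial_x^2)^{-1}\partial_x$ and with averages taken over position and state. This operator is antisymmetric, so all terms of even order in $a$ vanish. Analyticity completes the proof. ∎
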